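\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title{A short proof that a packing of kissing radius $3$\\ has at most $37$ disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\crd}{crd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]

\begin{document}

\maketitle

\begin{abstract}
Golovanov proved the conjecture of L.~Fejes T\'{o}th and A.~Heppes that, in a packing of congruent disks, at most $37$ disks can be reached from a given one through at most three contacts. We give a short, self-contained proof. It compares the directions of the edges along neighbouring paths of contacts, and it needs neither a curve around the packing nor Delaunay triangulations.
\end{abstract}

\section{Introduction}

By a \emph{packing} we mean a finite family of disks of unit diameter in the plane with pairwise disjoint interiors. At most six disks of a packing touch a given one; this is the kissing number of the plane. L.~Fejes T\'{o}th and Heppes~\cite{toth_heppes} counted the neighbours of these neighbours as well, and showed that the two layers together contain at most $18$ disks. Their conjecture that three layers contain at most $36$ is recorded by F\"{u}redi and Loeb~\cite[Section~6]{furedi} and was proved by Golovanov~\cite{golovanov}.

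We use the terminology of~\cite{golovanov}. The \emph{kissing distance} is the distance in the graph that joins touching disks. A packing has \emph{kissing radius $n$} if all its disks are within kissing distance $n$ of one of them, the \emph{source}. Let $f(n)$ be the largest size of such a packing, the source included. The hexagonal packing shows that $f(3)\geq 1+6+12+18=37$, so the content of the following theorem is the upper bound.

\begin{theorem}[Golovanov]\label{theorem:main}
$f(3)=37$.
\end{theorem}

The only earlier proof known to us is the one in~\cite{golovanov}. It covers the boundary of a union of disks by a closed curve made of circular arcs, justifies the construction with Delaunay triangulations, and bounds the length of the curve according to which disks contribute an arc. A separate extremal argument shows that each disk of the third layer uses up length at least $\pi/3$.

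We keep several ideas of that proof: the tree of parents, the auxiliary points of Lemma~\ref{lemma:tips}, and, above all, the summation of a local inequality in which three angles have weights $3$, $2$, $1$; compare Lemma~\ref{lemma:local} with~\cite[Claim~5.1]{golovanov}. There are two simplifications. First, our local inequality concerns just two paths of three edges, so no curve has to be constructed. Second, the extremal argument is replaced by the fact that an arc is at least as long as its chord. This loses less than one disk in total, which is harmless because the number of disks is an integer.

Section~2 states two key lemmas and derives the theorem from them. They are proved in Sections~3 and~4.

\section{Proof of Theorem~\ref{theorem:main} modulo the key lemmas}

\subsection{Definitions}

We identify the plane with $\mathbb{C}$ and measure directions in units of $\pi/3$. Put
\[
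e(t)=\exp(i\pi t/3),\qquad \crd t=2\sin(\pi t/6),\qquad \kappa=3/\pi .
\]
The chord function $\crd$ is odd, nonnegative on $[0,6]$ and increasing on $[0,3]$, and $\crd 1=1$. We freely use the identities
\begin{gather*}
e(t+3)=-e(t),\qquad e(t-1)+e(t+1)=e(t),\\
e(v)-e(u)=i\crd(v-u)\,e\big(\tfrac{u+v}{2}\big).
\end{gather*}
By the last one, $\kappa|e(v)-e(u)|\leq|v-u|$, and $|e(v)-e(u)|\geq1$ implies $|v-u|\geq1$.

Fix a packing of kissing radius $3$ whose source is centered at $O=0$. A \emph{$d$-point} is the center of a disk at kissing distance $d$ from the source, and $N_d$ is the number of $d$-points. Distinct centers are at least $1$ apart, and all $2$-points and $3$-points have modulus greater than $1$. For each $d$-point with $d\geq1$, choose a $(d-1)$-point at distance $1$ as its \emph{parent}; the former is a \emph{child} of the latter.

An \emph{arm} is a triple $(a,b,c)$ of real numbers with $|b-a|\leq3$ and $|c-b|\leq3$ such that
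\begin{itemize}
\item $A=e(a)$ is a $1$-point and $B=A+e(b)$ is a child of $A$;
\item either $C=B+e(c)$ is a child of $B$, or $B$ has no children and $e(c)=B/|B|$.
\end{itemize}
The arm is \emph{real} in the first case and \emph{virtual} in the second. In both cases $C=B+e(c)$ is its \emph{tip}. Each $3$-point, and each $2$-point without children, gives exactly one arm up to adding integer multiples of $(6,6,6)$.

\subsection{The key lemmas}

\begin{lemma}\label{lemma:tips}
The tip $C$ of an arm $(a,b,c)$ satisfies $|C|>1$ and is at distance at least $1$ from every $1$-point and every $2$-point. Moreover, $|b-a|<2$ and $|c-b|\leq2$.
\end{lemma}

\begin{lemma}\label{lemma:local}
Let $(a,b,c)$ and $(a',b',c')$ be arms with tips $C$ and $C'$, where $(a,b)$ is lexicographically smaller than $(a',b')$. Let $k$ be the number of $t\in(a,a']$ for which $e(t)$ is a $1$-point. Then
\[
3(a'-a)+2(b'-b)+(c'-c)\geq k+1+\kappa\min\{1,|C'-C|\}.
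\]
\end{lemma}

\begin{proof}[Deriving Theorem~\ref{theorem:main} from the lemmas]
We must show that $N=N_1+N_2+N_3$ is at most $36$. As $|b-a|<2$, each of the at most six $1$-points has at most four children. Thus $N_1+N_2\leq30$, and we may assume that $N_3\geq2$.

List the arms in lexicographic order, from some real arm $(a,b,c)$ to $(a+6,b+6,c+6)$. Along this list the \emph{weight} $3a+2b+c$ grows by $36$. Call a step from one arm to the next \emph{short} if it changes only the third coordinate, and \emph{long} otherwise. There are $N_2$ long steps, and their numbers $k$ add up to $N_1$.

The real arms cut the list into $N_3$ stretches. A short step joins two children of the same $2$-point, so it is a whole stretch, and it increases the weight by at least $1$. The remaining stretches, say $m$ of them, consist of long steps. Each of them begins and ends at distinct $3$-points, so by the triangle inequality the numbers $\min\{1,|C'-C|\}$ add up to at least $1$ along it. Applying Lemma~\ref{lemma:local} to all long steps, we obtain
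\[
36\geq (N_3-m)+N_1+N_2+\kappa m=N-(1-\kappa)m .
\]
Here $m\leq\min\{N_2,N_3\}\leq N/2$ and $1-\kappa<1/20$. Hence $N\leq 36\cdot\frac{40}{39}<37$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:tips}}

The first assertion is clear for real arms. For a virtual arm we argue as in~\cite[Observation~4.1]{golovanov}. We have $|C|=|B|+1$ and $|C-B|=1$. Any $1$-point or $2$-point $V\neq B$ is joined to $O$ by a path of at most two unit edges whose vertices are at distance at least $1$ from $B$. Each of these edges is a shortest side of the triangle it forms with $B$, so it subtends an angle of at most $\pi/3$ at $B$. Thus $\angle OBV\leq2\pi/3$, that is, $\angle CBV\geq\pi/3$. Consequently,
\[
|C-V|^2\geq1+|B-V|^2-|B-V|\geq1 .
\]
The second assertion follows from $|e(a)+e(b)|=|B|>1$ and $|e(b)+e(c)|=|C-A|\geq1$. \qed

\section{Proof of Lemma~\ref{lemma:local}}

Denote the points of the two arms by $A,B,C$ and $A',B',C'$, and put
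\[
x=a'-a,\qquad y=b'-b,\qquad z=c'-c,\qquad \rho=\kappa\min\{1,|C'-C|\}<1 .
\]
We have to prove that $3x+2y+z\geq k+1+\rho$. Reflecting the packing in the real axis turns our pair of arms into $(-a',-b',-c')$, $(-a,-b,-c)$ and preserves $x,y,z,k,\rho$. This is what ``by symmetry'' refers to below. Lemma~\ref{lemma:tips} is used without further mention.

\subsection{General observations}

For $P\neq0$, let $\Gamma(P)$ be the set of points of the unit circle within distance $1$ of $P$. It is empty if $|P|>2$. Otherwise $P=2\cos(\pi h/3)\,e(\mu)$ with $0\leq h<3/2$, and
\[
\Gamma(P)=\{e(t):|t-\mu|\leq h\}.
\]
This arc is shorter than a semicircle, and only its endpoints are at distance exactly $1$ from $P$. Taking $P=e(u)+e(v)$ gives
\begin{equation}\label{eq:rhombus}
|e(u)+e(v)-e(t)|\leq1\qquad\text{for }u\leq t\leq v<u+3,
\end{equation}
with strict inequality if $u<t<v$.

\begin{observation}\label{obs:bounds}
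We have $c<a+3$. If $t>a$ and $e(t)$ is a $1$-point, then $b\leq t$ and $c\leq t+1$.
\end{observation}

\begin{proof}
If $c\geq a+3$, then $a\leq c-3\leq b$, so $|C|=|e(a)+e(b)-e(c-3)|\leq1$ by~\eqref{eq:rhombus}. If $a<t<b$, then $|B-e(t)|<1$ by~\eqref{eq:rhombus}. Both are impossible.

Now suppose that $c>t+1$. Then $a\leq t-1<b<a+2$, and~\eqref{eq:rhombus} yields
\begin{align*}
|B+e(t+1)-e(t)|&=|e(a)+e(b)-e(t-1)|\leq1,\\
|B+e(b+2)-e(t)|&=|e(a)+e(b+1)-e(t)|<1 .
\end{align*}
Since $t+1<c\leq b+2\leq t+2$, the point $e(c)$ is interior to the arc $\Gamma(e(t)-B)$. Hence $|C-e(t)|<1$, a contradiction.
\end{proof}

We bound $z$ by turning the last edges of the arms towards each other. If $w\geq c$ and $w'\leq c'$, then the triangle inequality along the points $C$, $B+e(w)$, $B'+e(w')$, $C'$ gives
\[
\rho\leq(w-c)+\kappa|B'+e(w')-B-e(w)|+(c'-w'),
\]
that is,
\begin{equation}\label{eq:turn}
z\geq\rho-(w-w')-\kappa|B'+e(w')-B-e(w)| .
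\end{equation}

\subsection{Cases $k=0$ and $k\geq2$}

If $k=0$, then $x=0$, and $B$, $B'$ are distinct children of $A$, so $y\geq1$. We have $c\leq b'$, since otherwise $|C-B'|=|e(b)+e(c)-e(b')|<1$ by~\eqref{eq:rhombus}. By symmetry, $c'\geq b$. As $B+e(b')=B'+e(b)$, inequality~\eqref{eq:turn} gives $z\geq\rho-y$. Therefore $3x+2y+z\geq y+\rho\geq1+\rho$.

If $k\geq2$, choose a $1$-point $e(t)$ with $a<t<a'$. By Observation~\ref{obs:bounds} and symmetry, $b\leq t\leq b'$ and $c-1\leq t\leq c'+1$. Thus $y\geq0$ and $z\geq-2$. Also $x\geq k$, because directions of $1$-points differ by at least $1$. Therefore $3x+2y+z\geq3k-2\geq k+2$.

\subsection{Case $k=1$, preparation}

Now $1\leq x\leq6$, and our goal is $3x+2y+z\geq2+\rho$. Put
\[
p=a'-b,\qquad q=b'-a,\qquad s=p+q=x+y .
\]
The symmetry exchanges $p$ and $q$, so Observation~\ref{obs:bounds} gives
\begin{equation}\label{eq:bounds}
p\geq0,\qquad q\geq0,\qquad c\leq a'+1,\qquad c'\geq a-1 .
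\end{equation}
In particular, $x+z\geq-2$, and hence $3x+2y+z\geq2s-2$. We may therefore assume that $s<5/2$. Then $x<p+2<6$, so $A\neq A'$, and their children satisfy $|B'-B|\geq1$.

\begin{observation}\label{obs:identity}
For arbitrary real $a,b,a',b'$, with $x,y,p,q,s$ defined as above,
\[
|e(a')+e(b')-e(a)-e(b)|^2=\crd^2s+\crd x\,\crd y\,\crd p\,\crd q .
\]
\end{observation}

\begin{proof}
Group the terms as $e(a')-e(b)$ and $e(b')-e(a)$. The left side becomes
\[
\crd^2p+\crd^2q+2\crd p\,\crd q\,\cos\tfrac{\pi(x-y)}{6}.
\]
By the addition formula for the sine, the same expression with $x+y=p+q$ in place of $x-y$ equals $\crd^2s$. Finally, $2\cos\frac{\pi(x-y)}6-2\cos\frac{\pi(x+y)}6=\crd x\,\crd y$.
\end{proof}

The next observation says when the tips can be turned until they meet. The angle $\delta$ in it is called a direction jump in~\cite{golovanov}, where $p$ and $q$ also appear.

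\begin{observation}\label{obs:meet}
Suppose that $w>c$, $w'<c'$, $w-w'\leq6$, and
\[
|B+e(w)-B'|\leq1,\qquad |B'+e(w')-B|\leq1 .
\]
Then $|B'-B|=\crd\delta$ for some $\delta\in[1,3]$, and $z\geq\rho-\delta$.
\end{observation}

\begin{proof}
As $e(w)\in\Gamma(B'-B)$ and $|B'-B|\geq1$, we can write $B'-B=2\cos(\pi h/3)\,e(\mu)$ with $|w-\mu|\leq h\leq1$. Then $|B'-B|=\crd\delta$ for $\delta=3-2h$.

Put $u=\mu-h$. We have $c<w\leq\mu+h$, and $|C-B'|\geq1$ excludes $|c-\mu|<h$. Hence $c\leq u\leq w$. By symmetry, $w'\leq u'\leq c'$ for some $u'\equiv\mu+3+h\pmod 6$. Now $u-u'\equiv\delta\pmod6$ and $u-u'\leq w-w'\leq6$, so $u-u'\leq\delta$. Moreover,
\[
e(u)-e(u')=e(\mu-h)+e(\mu+h)=B'-B .
\]
It remains to apply~\eqref{eq:turn} to $u$ and $u'$.
\end{proof}

\subsection{Case $k=1$, finishing the proof}

\paragraph{Case 1a: $y\leq0$.}
By~\eqref{eq:bounds}, $a\leq b'\leq b\leq a'$. Take $w=a+3$ and $w'=a'-3$. Then $w-w'=6-x$, while $w>c$ and $w'<c'$ by Observation~\ref{obs:bounds} and symmetry. By~\eqref{eq:rhombus}, the point $B+e(w)=e(b)$ is within distance $1$ of $B'$, and $B'+e(w')=e(b')$ is within distance $1$ of $B$. So Observation~\ref{obs:meet} applies. As $-6\leq y\leq0$, Observation~\ref{obs:identity} gives $|B'-B|\leq\crd s$, whence $1\leq\delta\leq s$. Therefore
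\[
3x+2y+z\geq x+2s-\delta+\rho\geq2+\rho .
\]

\paragraph{Case 1b: $y>0$ and $s<2$.}
Here $0<y\leq s-1<1$. Take $w=\min\{b+2,\,a'+1\}$, so that $w\geq c$ by~\eqref{eq:bounds}. Then
\[
B'-B-e(w)=
\begin{cases}
e(a')+e(b')-e(a)-e(b+1)&\text{if }p\geq1,\\
e(a'-1)+e(b')-e(a)-e(b)&\text{if }p\leq1 .
\end{cases}
\]
By Observation~\ref{obs:identity}, the squared length of this vector is $\crd^2(s-1)$ plus, respectively,
\[
\crd x\,\crd(y-1)\,\crd(p-1)\,\crd q\qquad\text{or}\qquad\crd(x-1)\,\crd y\,\crd(p-1)\,\crd q .
\]
In either case the product is nonpositive. Thus $|B+e(w)-B'|<1$, and in particular $w\neq c$. By symmetry, $w'=\max\{b'-2,\,a-1\}$ satisfies $w'<c'$ and $|B'+e(w')-B|<1$. Since $w-w'\leq4-y$, Observation~\ref{obs:meet} applies.

As in~\cite[Section~6, Case~1a]{golovanov} (a case simplified there by A.~Polyanskii), we estimate $\delta$ by the triangle inequality. Using $2\cos(\pi s/6)\geq1$, we get
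\[
\crd\delta=|B'-B|\leq\crd x+\crd y\leq\crd x+2\cos(\pi s/6)\crd y=\crd(x+2y).
\]
As $x+2y=s+y<3$, this means that $\delta\leq x+2y$. Therefore $3x+2y+z\geq2x+\rho\geq2+\rho$.

\paragraph{Case 1c: $y>0$ and $2\leq s<5/2$.}
By symmetry we may assume that $p\geq q$. Then $|q-1|\leq p-1$, because $p+q\geq2$. We apply~\eqref{eq:turn} with $w=b+2$ and $w'=a-1$, as~\eqref{eq:bounds} allows. Here $w-w'=x-p+3$, and the vector in~\eqref{eq:turn} is
\begin{align*}
W&=e(a')+e(b')-e(a+1)-e(b+1)\\
&=\big(e(a')-e(a'-s+2)\big)+e(-b')\big(e(b')-e(a+1)\big)\big(e(b')-e(b+1)\big),
\end{align*}
since $a'-s+2=a+b+2-b'$. The last factor has modulus $|\crd(y-1)|\leq1$, as $0<y<3/2$. Hence $\kappa|W|\leq(s-2)+|q-1|\leq s+p-3$, and~\eqref{eq:turn} gives $z\geq\rho-x-s$. Therefore
\[
3x+2y+z=x+2s+z\geq s+\rho\geq2+\rho .
\]
This proves Lemma~\ref{lemma:local}, and with it Theorem~\ref{theorem:main}. \qed

\section{Discussion}

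Golovanov~\cite{golovanov} leaves open whether $f(4)=61$. For paths of four edges the natural weight is $4a+3b+2c+d$, which grows by $60$ over a full turn. We have not proved an analogue of Lemma~\ref{lemma:local} for this weight.

\end{document}
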